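\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}

\newcommand*{\ket}{\rangle}
\newcommand*{\bra}{\langle}
\newcommand*{\ad}{\mathsf{ad}}
\newcommand*{\red}{\mathsf{r}}
\newcommand*{\reg}{\mathsf{reg}}
\newcommand*{\Poly}{\mathcal{O}}
\newcommand*{\Cell}{\mathcal{P}}
\newcommand*{\Toep}{\mathcal{T}}
\newcommand*{\CI}{\mathcal{CI}}
\newcommand*{\KH}{\mathbb{K}}
\newcommand*{\LH}{\mathbb{L}}
\newcommand*{\WW}{\mathbb{W}}
\newcommand*{\weights}{\mathbf{P}}
\newcommand*{\roots}{\mathbf{Q}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The assembly map via the Borel subgroup]
{The assembly map for complex semisimple quantum groups via the Borel subgroup}
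\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voigt's theorem that the categorical Baum-Connes
assembly map with trivial coefficients is an isomorphism for every complex
semisimple quantum group. The argument takes place at a single value of the
deformation parameter. It compares the quantum group with its Borel subgroup
by means of Steinberg's basis for the representation ring of a maximal torus.
\end{abstract}

\maketitle

\section{Introduction}

The Baum-Connes conjecture \cite{BCH} predicts that the $K$-theory of the
reduced $C^*$-algebra of a locally compact group $G$ can be assembled from data
attached to compact subgroups, in the sense that a certain map
$$
\mu: K^{\mathsf{top}}_*(G) \rightarrow K_*(C^*_\red(G))
$$
is bijective. Meyer and Nest \cite{MN} obtain $\mu$ by approximating the trivial
action, inside the Kasparov category $KK^G$, by an object built from compactly
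induced actions. This description also makes sense for quantum groups.

Voigt \cite{Voigt} applied it to the complex semisimple quantum group $G_q$, the
Drinfeld double \cite{PW} of the $q$-deformation $K_q$ of a simply connected
compact semisimple Lie group $K$. Here one approximates $\mathbb{C}$ by an object
$\Cell_q$ built from actions induced from $K_q$. The main theorem of
\cite{Voigt} says that the resulting map
$$
\mu_q: K_*(G_q \ltimes_\red \Cell_q) \rightarrow K_*(C^*_\red(G_q))
$$
is an isomorphism for all positive $q \neq 1$.

His proof, the only one we know of, is a deformation to $q = 1$. It requires
continuous fields of locally compact quantum groups and an equivariant
$KK$-theory for them. The left hand side of $\mu_q$ is transported along the
field using a Koszul resolution and a spectral sequence, and the right hand side
using the deformation theorem of Monk and Voigt \cite{MV}. At $q = 1$ one appeals
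to the strong Baum-Connes property for duals of compact groups \cite{MNcompact}.

We prove the same theorem without any of these ingredients. Let $T \subset K$ be
a maximal torus and let $n$ be the order of the Weyl group. By the theorem of
Pittie and Steinberg \cite{Pittie}, \cite{Steinberg}, the representation ring
$R(T)$ is free of rank $n$ over $R(K)$. Restricting from $G_q$ to the Borel
subgroup $T \bowtie \hat{K}_q$ and multiplying by the elements of a basis, we
obtain a commutative square
\begin{equation} \label{square}
\begin{tikzcd}
K_*(G_q \ltimes_\red \Cell_q)^n \arrow[r, "\mu_q^{\oplus n}"]
\arrow[d, "\Psi_{\Cell_q}"']
& K_*(C^*_\red(G_q))^n \arrow[d, "\Psi_{\mathbb{C}}"] \\
K^T_*(\hat{K}_q \ltimes \Cell_q) \arrow[r] & K^T_*(C(K_q)).
\end{tikzcd}
\end{equation}
The left arrow is bijective by the Pittie-Steinberg theorem. The bottom arrow is
bijective by a comparison of two determinants. The right arrow is injective,
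because principal series representations detect the $K$-theory of
$C^*_\red(G_q)$ and their classes are invariant under the Weyl group. These three
facts force $\mu_q$ to be bijective.

Besides the general formalism of equivariant $KK$-theory, we quote two results
from representation theory. One is Soibelman's description of $C(K_q)$
\cite{Soibelman}, in the form given in \cite{NT}. The other is the description of
$C^*_\red(G_q)$ which Voigt and Yuncken derived from their Plancherel formula
\cite{VYplancherel}. The latter is also an input to \cite{MV}, and hence to the
earlier proof, and we need it only for the surjectivity of $\mu_q$. Neither
result involves $K$-theory, and no result of \cite{Voigt} or \cite{MV} is assumed.

Several of the ideas have a history. The passage to a maximal torus through the
freeness of $R(T)$ is familiar from the K\"unneth formula in equivariant
$K$-theory \cite{McLeod} and from \cite{MNcompact}, and it was used for $SU_q(2)$
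in \cite{Voigtfo}. Building $\Cell_q$ from the homogeneous space $G_q/K_q$ alone is
an idea of \cite{Voigt}. The use of minimal $K$-types to pass from a reduced
group $C^*$-algebra to a commutative one follows \cite{PP}, \cite{Higson} and
\cite{MV}. What we add is the reduction of the theorem to the square
\eqref{square}.

The paper has the following structure. Section \ref{secprelim} fixes conventions
and states the two quoted results. In section \ref{sectorus} we compute the
$T \times T$-equivariant $K$-theory of $C(K_q)$. Section \ref{seckk} contains the
definition of the assembly map and a construction of $\Cell_q$. The square
\eqref{square} is set up in section \ref{secborel}, where its left and bottom
arrows are treated, and section \ref{secbc} completes the proof. Lemma
\ref{steinberg} and Proposition \ref{adjunction} are known, and their proofs are
included only to keep the account self-contained.

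As for notation, $\KH(\mathcal{E})$ and $\LH(\mathcal{E})$ are the compact and the
adjointable operators on a Hilbert module $\mathcal{E}$, and $[X]$ is the closed
linear span of a set $X$. Tensor products of $C^*$-algebras are minimal, $\sigma$
is the flip, and we use Sweedler and leg notation. All $K$-groups are
$\mathbb{Z}/2$-graded, and $M^n$ is the direct sum of $n$ copies of $M$.

\section{Preliminaries} \label{secprelim}

Our conventions are those of \cite{VYbook} and \cite{VYplancherel} for quantum
groups, and those of \cite{NV} for their actions.

Let $K$ be a simply connected compact semisimple Lie group with maximal torus
$T$ and Weyl group $W$, and put $n = |W|$. We write $\weights$ for the weight
lattice and $\weights^+$ for the dominant weights. The simple roots, simple
coroots, simple reflections and fundamental weights are
$\alpha_i, \alpha_i^\vee, s_i, \varpi_i$, and $\rho = \sum_i \varpi_i$. The ring
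$R(T)$ has the $\mathbb{Z}$-basis $(e^\mu)_{\mu \in \weights}$, and restriction to
$T$ identifies $R(K_q)$ with $R(K) = R(T)^W$. Since $K_q \cong K_{q^{-1}}$, there
is no loss in assuming $0 < q < 1$.

Let $\Poly(K_q) \subset C(K_q)$ be the Hopf $*$-algebra of matrix coefficients,
with comultiplication $\Delta$, counit $\epsilon$, antipode $S$ and Haar state
$\phi$. The dual $\hat{K}_q$ has function algebra
$C^*(K_q) = \bigoplus_{\mu \in \weights^+} \KH(V(\mu))$, with comultiplication
$\hat{\Delta}$ and counit $\hat{\epsilon}$. Elements of the algebraic product of
the blocks $\KH(V(\mu))$ are paired with $\Poly(K_q)$ in such a way that
$$
(xy, f) = (x, f_{(1)})(y, f_{(2)}), \qquad (x, fg) = (x_{(2)}, f)(x_{(1)}, g).
$$
This product contains the points of $T$, and the element $k = K_{2\rho}$ acting
by $q^{(2\rho, \nu)}$ on vectors of weight $\nu$. They are group-like and commute
with each other. The translations
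$$
l_t(f) = (t^{-1}, f_{(1)}) f_{(2)}, \qquad r_t(f) = f_{(1)} (t, f_{(2)})
$$
define an action $(s,t) \mapsto l_s r_t$ of $T \times T$ on $C(K_q)$, and a unitary
representation on $H = L^2(K_q)$. They satisfy
\begin{equation} \label{translations}
(r_t \otimes l_t)\Delta = \Delta, \qquad r_t S = S l_t.
\end{equation}
On $H$ we let $C(K_q)$ act by left multiplication and $C^*(K_q)$ by
$x \xi = (x, S^{-1}(\xi_{(1)})) \xi_{(2)}$. Then $[C(K_q) C^*(K_q)] = \KH(H)$. In the
Peter-Weyl decomposition
\begin{equation} \label{peterweyl}
H = \bigoplus_{\mu \in \weights^+} V(\mu) \otimes V(\mu)^*,
\end{equation}
both $C^*(K_q)$ and $l_t$ act on the first factors, and $r_t$ acts on the second
factors. We fix a minimal projection $p_\mu \in \KH(V(\mu))$ for each
$\mu \in \weights^+$. In particular, $p_0$ projects $H$ onto $\mathbb{C}1$.

The quantum group $G_q$ is defined by $C_0(G_q) = C(K_q) \otimes C^*(K_q)$ and
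$$
\Delta_{G_q} = (\id \otimes \sigma \otimes \id)(\id \otimes \ad(\WW) \otimes \id)
(\Delta \otimes \hat{\Delta}),
$$
where $\WW \in M(C(K_q) \otimes C^*(K_q))$ is the multiplicative unitary of $K_q$.
By \cite[Proposition 3.2]{NV}, the actions of $G_q$ on a $C^*$-algebra $A$ are the
maps $(\id \otimes \lambda)\delta$, where $\delta(a) = a_{(-1)} \otimes a_{(0)}$ is an
action of $K_q$ and $\lambda$ is an action of $\hat{K}_q$ such that
\begin{equation} \label{yd}
\delta(f \cdot a) = f_{(1)} a_{(-1)} S(f_{(3)}) \otimes f_{(2)} \cdot a_{(0)}
\end{equation}
for $f \in \Poly(K_q)$. Here $f \cdot a$ is obtained by pairing the first leg of
$\lambda(a)$ with $f$.

We shall need the regular representation of $G_q$ explicitly. The Haar weight of
$G_q$ is $\phi \otimes \hat{\psi}$, where $\hat{\psi}$ is the right Haar weight of
$\hat{K}_q$, and the regular representation is given by the coaction
$\Delta_{G_q}$. Applying $\id \otimes \hat{\epsilon}$ and $\epsilon \otimes \id$ to its
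first leg, we see that $x \in C^*(K_q)$ acts as $x \otimes 1$ and that
$f \in \Poly(K_q)$ acts by
$$
\xi \otimes y \mapsto f_{(1)} \xi S(f_{(3)}) \otimes f_{(2)} \cdot y,
\qquad \text{where } f \cdot y = (y_{(1)}, f) y_{(2)}.
$$
The left Haar weight of $\hat{K}_q$ satisfies
$\hat{\phi}(z^* z) = \hat{\psi}((zk)^* zk)$. Hence the Fourier transform followed by
right multiplication with $k$, that is, $\zeta \mapsto (\zeta \cdot p_0)k$, is a
$C^*(K_q)$-linear unitary from $H$ onto the GNS-space of $\hat{\psi}$. Moreover
$f \cdot (zk) = (f_{(1)} \cdot z) k \, (k, f_{(2)})$. We may therefore identify
$L^2(G_q)$ with $H \otimes H$, in such a way that $C_0(G_q)$ acts factorwise and $f$
acts by
\begin{equation} \label{regular}
\pi_\reg(f)(\xi \otimes \zeta)
= (k, f_{(3)}) \, f_{(1)} \xi S(f_{(4)}) \otimes f_{(2)} \zeta.
\end{equation}
Right multiplication by an element of $\Poly(K_q)$ is bounded on $H$, so
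$\pi_\reg(f)$ lies in $\LH(H) \otimes C(K_q)$. The reduced crossed product of a
$G_q$-$C^*$-algebra $A$ is
\begin{equation} \label{crossed}
G_q \ltimes_\red A = [(C^*(K_q) \otimes 1 \otimes 1)\,(\pi_\reg(\Poly(K_q)) \otimes 1)\,
(\id \otimes \lambda)\delta(A)] \subset \LH(H \otimes H \otimes A).
\end{equation}

We now state the two results from representation theory. For $\mu \in \weights$
let $H_\mu \subset H$ be the subspace on which each $r_t$ acts by $e^\mu(t)$. The
unitary principal series representation of $G_q$ with parameter
$(\mu, t) \in \weights \times T$ is given on $H_\mu$ by
\begin{equation} \label{principal}
\pi_{\mu,t}(x)\xi = x\xi, \qquad
\pi_{\mu,t}(f)\xi = (tk, f_{(2)}) \, f_{(1)} \xi S(f_{(3)})
\end{equation}
for $x \in C^*(K_q)$ and $f \in \Poly(K_q)$. We have identified the parameter
space $\mathfrak{t}^*_q$ of \cite{VYplancherel} with $T$ through
$\nu \mapsto K_\nu$. The following combines Theorems 3.2, 3.3 and 7.1 of
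\cite{VYplancherel}.

\begin{theorem}[Voigt-Yuncken] \label{structure}
The representations $\pi_{\mu,t}$ are irreducible, and
$\pi_{\mu,t} \cong \pi_{w\mu,wt}$ for $w \in W$. Together they define an isomorphism
$$
\pi: C^*_\red(G_q) \rightarrow
\Bigl( \bigoplus_{\mu \in \weights} C(T, \KH(H_\mu)) \Bigr)^W,
$$
where $W$ acts by conjugation with the unitary intertwiners.
\end{theorem}

Let $\Toep \subset \LH(\ell^2(\mathbb{N}))$ be the Toeplitz algebra and
$\KH \subset \Toep$ the ideal of compact operators. If $a, c$ form the first column
of the fundamental matrix of $SU_q(2)$, then
$$
a \varepsilon_m = \sqrt{1 - q^{2m}} \, \varepsilon_{m-1}, \qquad
c \varepsilon_m = -q^m \varepsilon_m \qquad (m \geq 0)
$$
defines a $*$-homomorphism $C(SU_q(2)) \rightarrow \Toep$. Restricting first to the
subgroup $SU_{q_i}(2) \subset K_q$ attached to $\alpha_i$, we get
$\theta_i: C(K_q) \rightarrow \Toep$. For every $w \in W$ fix a reduced expression
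$w = s_{i_1} \cdots s_{i_m}$ and set
$$
\theta_w: C(K_q) \rightarrow \Toep^{\otimes m}, \qquad
\theta_w(f) = \theta_{i_1}(f_{(1)}) \otimes \cdots \otimes \theta_{i_m}(f_{(m)}).
$$
For $m = 0$ this is the counit. The next statement is \cite[Theorem 3.1]{NT} in
the case of the trivial stabiliser.

\begin{theorem}[Soibelman, Neshveyev-Tuset] \label{series}
Let $J_m$ be the ideal of all $f \in C(K_q)$ such that $\theta_w(r_t f) = 0$ for all
$t \in T$ and all $w$ of length $m$. Then
$C(K_q) = J_{-1} \supset J_0 \supset \cdots \supset J_{m_0} = 0$, where $m_0$ is the
maximal length in $W$. Sending $f$ to the functions $t \mapsto \theta_w(r_t f)$
induces isomorphisms
$$
J_{m-1}/J_m \cong \bigoplus_{\ell(w) = m} C(T, \KH^{\otimes m}).
$$
\end{theorem}

\section{Torus equivariant $K$-theory of $K_q$} \label{sectorus}

The aim of this section is to find a basis of $K^{T \times T}_*(C(K_q))$. We begin
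with Steinberg's theorem and his proof of it \cite{Steinberg}. Let
$\Omega = e^\rho \prod_{\beta > 0} (1 - e^{-\beta})$ be the Weyl denominator.

\begin{lemma}[Steinberg] \label{steinberg}
There is a basis $(e_w)_{w \in W}$ of $R(T)$ over $R(K)$ such that
$\det(v(e_w))_{v,w \in W} = \Omega^{n/2}$.
\end{lemma}

\begin{proof}
Let $(f_w)$ be any family in $R(T)$ and let $\beta$ be a positive root. The rows
$v$ and $s_\beta v$ of the matrix $(v(f_w))$ are congruent modulo $1 - e^{-\beta}$,
so its determinant is divisible by $(1 - e^{-\beta})^{n/2}$. These elements are
pairwise coprime in the factorial ring $R(T)$, and a reflection multiplies both
the determinant and $\Omega^{n/2}$ by $(-1)^{n/2}$. Hence
\begin{equation} \label{divisible}
\det(v(f_w)) \in \Omega^{n/2} R(K).
\end{equation}
Let $\nu_w$ be the sum of those $\varpi_i$ with $w^{-1}\alpha_i < 0$, and put
$e_w = e^{w^{-1}\nu_w}$. Then $w$ is the unique shortest element of its coset
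$W_{\nu_w} w$ under the stabiliser of $\nu_w$. So $vw^{-1}\nu_w \leq \nu_w$, and
equality implies $v = w$ or $\ell(v) > \ell(w)$. It follows that the highest term
of $\det(v(e_w))$ is the product $e^{n\rho/2}$ of the diagonal entries. This is also
the highest term of $\Omega^{n/2}$. The quotient is $W$-invariant with highest term
$1$, and therefore equals $1$.

By Cramer's rule and \eqref{divisible}, for $f \in R(T)$ the equations
$\sum_w a_w v(e_w) = v(f)$, $v \in W$, have a unique solution, and all $a_w$ lie in
$R(K)$. Thus $(e_w)$ is a basis.
\end{proof}

The classical counterpart of the next result is due to McLeod \cite{McLeod}, see
also \cite{KK}. For simple $K$ one can deduce the quantum case from it using
Yamashita's deformation theorem \cite{Yamashita}. We argue directly, with a
substitute for the restriction to torus fixed points used in \cite{KK}.

\begin{prop} \label{mcleod}
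The classes $(1 \otimes e_w)[1]$ for $w \in W$ form a basis of
$K^{T \times T}_*(C(K_q))$ over $R(T) = R(T) \otimes 1$.
\end{prop}

\begin{proof}
Let the circle $\mathbb{T}$ act on $\ell^2(\mathbb{N})$ by
$\varepsilon_m \mapsto z^m \varepsilon_m$, and write $g_z$ for the conjugation action
on $\Toep$. For $t \in T$ we have
$$
\theta_i \, l_t \, r_{s_i t} = g_{e^{\alpha_i}(t)} \, \theta_i.
$$
Indeed, for $t = \alpha_i^\vee(z)$ both sides multiply $a$ by $z^{-2}$ and fix $c$.
If $e^{\alpha_i}(t) = 1$, then $s_i t = t$ and $t$ centralises $SU_{q_i}(2)$, so both
sides equal $\theta_i$. Elements of these two kinds generate $T$.

Let $w = s_{i_1} \cdots s_{i_m}$, and identify
$T_w = \{(t, w^{-1}t) \mid t \in T\}$ with $T$ by the first coordinate. By the above
and \eqref{translations}, the map $\theta_w$ is $T_w$-equivariant if $T_w$ acts on
the $j$-th copy of $\Toep$ through the character $e^{\beta_j}$, where
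$\beta_j = s_{i_1} \cdots s_{i_{j-1}} \alpha_{i_j}$. The $\beta_j$ are exactly the
positive roots $\beta$ with $w^{-1}\beta < 0$.

If $u \in \Toep$ is the shift, the representations $x \mapsto x$ and
$x \mapsto uxu^*$ of $\Toep$ are $\mathbb{T}$-equivariant and agree modulo $\KH$. They
define a class $\tau \in KK^{\mathbb{T}}(\Toep, \mathbb{C})$. It sends $[1]$ to $1$, and
it sends the class of the rank one projection $1 - uu^*$ to
$1 - z \in R(\mathbb{T})$. Restricting to $T_w$, then applying $\theta_w$ and
$\tau^{\otimes m}$, we obtain an $R(T)$-linear map
$$
\tau_w: K_0^{T \times T}(C(K_q)) \rightarrow R(T)
\qquad \text{with} \qquad \tau_w((1 \otimes f)[1]) = w(f).
$$

The equivariance of $\theta_w$ also shows that the ideals $J_m$ in Theorem
\ref{series} are $T \times T$-invariant, and that the summand
$C(T, \KH^{\otimes m})$ labelled by $w$ is induced from the $T_w$-algebra
$\KH^{\otimes m}$, its fibre at $1 \in T$. The equivariant $K$-theory of this summand
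is thus free of rank one over $R(T)$, generated in degree zero by the class
corresponding to $(1 - uu^*)^{\otimes m}$. All boundary maps in the six-term
sequences of the filtration vanish for degree reasons. Hence the generators lift
to classes in $K_0^{T \times T}(J_{\ell(w) - 1})$, whose images $b_w$ form a basis of
$K_*^{T \times T}(C(K_q))$ over $R(T)$.

By construction $\tau_v(b_w) = 0$ if $v \neq w$ and $\ell(v) \leq \ell(w)$, and
$\tau_w(b_w) = \prod_j (1 - e^{\beta_j})$. A given positive root is made negative by
exactly half of the elements of $W$, so
$$
\det(\tau_v(b_w)) = \prod_{\beta > 0} (1 - e^\beta)^{n/2}.
$$
On the other hand $\det(\tau_v((1 \otimes e_w)[1])) = \Omega^{n/2}$ by Lemma
\ref{steinberg}. The two determinants are nonzero and agree up to a unit of the
integral domain $R(T)$. Therefore the matrix expressing the classes
$(1 \otimes e_w)[1]$ in the basis $(b_w)$ is invertible.
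\end{proof}

\section{Equivariant Kasparov theory} \label{seckk}

Here we recall the definition of $\mu_q$ and choose a model for its domain. From
now on all coefficient algebras are separable.

The quantum group $G_q$ is regular, so the results of \cite{BSKK} and
\cite[section 4]{NV} apply to it. The category $KK^{G_q}$ is triangulated, has
countable direct sums, and is universal for homotopy invariant, stable and split
exact functors. Consequently restriction, induction and reduced crossed products
define triangulated functors which preserve countable direct sums, and
transformations which are natural for equivariant $*$-homomorphisms are natural
for all morphisms. We write $\res$ and $\ind$ for restriction and induction
between $G_q$ and $K_q$. The Green-Julg theorem identifies
$K^{K_q}_*(B) = KK^{K_q}_*(\mathbb{C}, B)$ with $K_*(K_q \ltimes B)$, so this functor has
countable values and preserves countable direct sums.

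Let $B$ be a $K_q$-$C^*$-algebra. Restriction of functions from $G_q$ to
$\hat{K}_q$ identifies $\ind(B) \subset C_0(G_q) \otimes B$ with $C^*(K_q) \otimes B$,
equipped with the actions
$$
\lambda = \hat{\Delta} \otimes \id, \qquad
\delta(y \otimes b) = \WW_{12}^* (b_{(-1)} \otimes y \otimes b_{(0)}) \WW_{12}.
$$
The map $\eta_B: B \rightarrow \ind(B)$, $\eta_B(b) = p_0 \otimes b$, is
$K_q$-equivariant. For a $G_q$-$C^*$-algebra $A$ let
$i_A: K_q \ltimes A \rightarrow G_q \ltimes_\red A$ be the inclusion visible in
\eqref{crossed}. Since $p_0 f p_0 = \phi(f)p_0$ and $[C(K_q) p_0 C(K_q)] = \KH(H)$, the
composition
\begin{equation} \label{corner}
m_B = i_{\ind(B)} \circ (K_q \ltimes \eta_B):
K_q \ltimes B \rightarrow G_q \ltimes_\red \ind(B)
\end{equation}
is an isomorphism onto the full corner cut out by $p_0 \otimes 1 \in M(\ind(B))$.
This is the imprimitivity theorem \cite{Vaes} in the present situation.

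The definition of the assembly map rests on the following adjunction from
\cite{Voigt}. The second half of our proof adapts the argument for discrete
quantum groups in \cite[Proposition 6.2]{VV}.

\begin{prop} \label{adjunction}
The map $x \mapsto \res(x) \circ \eta_B$ is an isomorphism
$$
KK^{G_q}(\ind(B), A) \cong KK^{K_q}(B, \res(A)).
$$
\end{prop}

\begin{proof}
Let $\check{G}_q$ be the dual of $G_q$ with the opposite comultiplication. It acts
on crossed products by $G_q$, and through $C^*(K_q) \subset C^*_\red(G_q)$ also on
crossed products by $K_q$. Naturality of $i_A$ gives
$$
(G_q \ltimes_\red x) \circ m_B = i_A \circ (K_q \ltimes (\res(x) \circ \eta_B))
$$
in $KK^{\check{G}_q}$. Here $m_B$ is invertible, and $x \mapsto G_q \ltimes_\red x$ is
injective by Baaj-Skandalis duality \cite{BSKK}. This proves injectivity.

For surjectivity it suffices to find $\kappa_A \in KK^{G_q}(\ind\res(A), A)$ with
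$\res(\kappa_A) \circ \eta_A = \id$, since then $\kappa_A \circ \ind(y)$ is a preimage of
$y$. By \eqref{regular}, the vector $1 \otimes 1 \in L^2(G_q)$ is fixed by $K_q$ and
induces the state $\phi$ on $\Poly(K_q)$. The subrepresentation it generates is
therefore a representation of $G_q$ on $H$ which extends the regular
representation of $\hat{K}_q$ and in which $K_q$ fixes $1$. The tensor product
action on $H \otimes A$ makes $\KH(H) \otimes A$ a $G_q$-$C^*$-algebra Morita equivalent
to $A$, and in $KK^{K_q}$ this equivalence is inverse to $a \mapsto p_0 \otimes a$.

Let $U = J\hat{J}$ be the product of the modular conjugations on $H$. It commutes
with $p_0$, and $U C^*(K_q) U^*$ commutes with $C^*(K_q)$. Hence
$$
\psi: \ind\res(A) \rightarrow \KH(H) \otimes A, \qquad
\psi(y \otimes a) = (yU \otimes 1)\lambda(a)(U^* \otimes 1)
$$
is a $*$-homomorphism with $\psi(p_0 \otimes a) = p_0 \otimes a$. The action of
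$\hat{K}_q$ on the target is
$\ad(\hat{\WW}_{12}^*)(\sigma \otimes \id)(\id \otimes \lambda)$, where $\hat{\WW}$ is the
multiplicative unitary of $\hat{K}_q$. The standard identities \cite{BSUM}
$$
\hat{\WW}^*(1 \otimes y)\hat{\WW} = \hat{\Delta}(y), \qquad
\hat{\WW}^*(y_{(2)} \otimes U y_{(1)} U^*)\hat{\WW} = 1 \otimes UyU^*
$$
show that $\psi$ is $\hat{K}_q$-equivariant. It is $K_q$-equivariant on the elements
$p_0 \otimes a$, hence by \eqref{yd} on all elements $f \cdot (p_0 \otimes a)$, and these
span a dense subspace. So we may take for $\kappa_A$ the composition of $\psi$ with
the Morita equivalence.
\end{proof}

Let $\bra \CI \ket \subset KK^{G_q}$ be the localising subcategory generated by all
algebras $\ind(B)$. A cellular approximation of $\mathbb{C}$ is a morphism
$d: \Cell_q \rightarrow \mathbb{C}$ such that $\Cell_q \in \bra \CI \ket$ and $\res(d)$ is
invertible. By Proposition \ref{adjunction}, such a morphism induces isomorphisms
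on $KK^{G_q}_*(L, -)$ for all $L \in \bra \CI \ket$. It is therefore unique up to
isomorphism.

\begin{definition}[\cite{Voigt}]
The assembly map of $G_q$ is the homomorphism
$\mu_q: K_*(G_q \ltimes_\red \Cell_q) \rightarrow K_*(C^*_\red(G_q))$ induced by a
cellular approximation $d: \Cell_q \rightarrow \mathbb{C}$.
\end{definition}

Write $D = \ind(\mathbb{C}) = C_0(G_q/K_q)$, and let $\bra D \ket$ be the localising
subcategory generated by $D$. As a $K_q$-$C^*$-algebra, $D$ is the direct sum of the
algebras $\KH(V(\mu))$ with their adjoint actions, each of which is equivariantly
Morita equivalent to $\mathbb{C}$.

\begin{prop} \label{cellular}
There is a cellular approximation $d: \Cell_q \rightarrow \mathbb{C}$ with
$\Cell_q \in \bra D \ket$.
\end{prop}

\begin{proof}
We attach cells as in the proof of Brown's representability theorem. By
Proposition \ref{adjunction}, the object $D$ represents $K^{K_q}_*$. Put $L_0 = D$
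and $d_0 = \kappa_{\mathbb{C}}$, which is surjective on $K^{K_q}_*$. Given
$d_m: L_m \rightarrow \mathbb{C}$, the homogeneous elements in the kernel of
$K^{K_q}_*(d_m)$ define a morphism to $L_m$ from a countable direct sum of
suspensions of $D$. Its composition with $d_m$ is zero, so $d_m$ extends to a
morphism $d_{m+1}$ on its cone $L_{m+1}$. Let $\Cell_q \in \bra D \ket$ be the homotopy
colimit of the $L_m$, and let $d$ extend the $d_m$. Since
$K^{K_q}_*(\Cell_q) = \varinjlim K^{K_q}_*(L_m)$, the morphism $d$ is bijective on
$K^{K_q}_*$.

The cone $N$ of $\res(d)$ thus satisfies $KK_*^{K_q}(\mathbb{C}, N) = 0$. It lies in
the localising subcategory of $KK^{K_q}$ generated by $\mathbb{C}$, because $\res(D)$
does. Hence $KK^{K_q}(N,N) = 0$, and $\res(d)$ is invertible.
\end{proof}

\section{Restriction to the Borel subgroup} \label{secborel}

We now construct the square \eqref{square}. For a $G_q$-$C^*$-algebra $A$ consider
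$$
\hat{K}_q \ltimes A = [(C(K_q) \otimes 1)\lambda(A)] \subset \LH(H \otimes A),
$$
and let $\delta_s(a) = (s^{-1}, a_{(-1)})a_{(0)}$ be the action of $s \in T$ on $A$.
Relation \eqref{yd} gives $\lambda \delta_s = (\ad(l_s) \otimes \delta_s)\lambda$, and
$r_t$ commutes with $C^*(K_q)$. So $\ad(l_s r_t) \otimes \delta_s$ restricts to the
action
$$
(f \otimes 1)\lambda(a) \mapsto (l_s r_t(f) \otimes 1)\lambda(\delta_s(a))
$$
of $T \times T$ on $\hat{K}_q \ltimes A$. The construction preserves homotopies, split
extensions, full corners given by invariant projections, mapping cones and direct
sums. It therefore defines a triangulated functor
$KK^{G_q} \rightarrow KK^{T \times T}$ which preserves countable direct sums. We regard
$\hat{K}_q \ltimes A$ as a $T$-algebra through the diagonal $T \subset T \times T$. The
group $K^T_*(\hat{K}_q \ltimes A)$ plays the role of the $K$-theory of the crossed
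product by the Borel subgroup $T \bowtie \hat{K}_q$.

\begin{lemma} \label{inclusion}
Let $T$ act on $H$ by $r$. Then
$G_q \ltimes_\red A \subset (\KH(H) \otimes (\hat{K}_q \ltimes A))^T$.
\end{lemma}

\begin{proof}
The three factors in \eqref{crossed} lie in $\KH(H) \otimes 1 \otimes 1$, in
$\LH(H) \otimes C(K_q) \otimes 1$ and in $C(K_q) \otimes \lambda(A)$, so their product lies
in $\KH(H) \otimes (\hat{K}_q \ltimes A)$. The first factor is fixed by $T$ because $r_t$
commutes with $C^*(K_q)$, and the third because
$(r_t \otimes \delta_t)\delta = \delta$. Finally, $t$ transforms $\pi_\reg(f)$ into the
operator
$$
\xi \otimes \zeta \mapsto (k, f_{(3)}) \, r_t(f_{(1)}) \, \xi \, r_t(S(f_{(4)}))
\otimes l_t r_t(f_{(2)}) \zeta,
$$
which equals $\pi_\reg(f)$ by \eqref{translations} and $tk = kt$.
\end{proof}

Give $G_q \ltimes_\red A$ the trivial action of $T$. Lemma \ref{inclusion} and Morita
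invariance yield a natural map
$$
\chi_A: K_*(G_q \ltimes_\red A) \rightarrow K^T_*(G_q \ltimes_\red A)
\rightarrow K^T_*(\hat{K}_q \ltimes A).
$$
Letting $T \times T$ act on $A$ through its first factor, we also have the natural
map
$$
j_A: K^{K_q}_*(A) \rightarrow K^T_*(A) \rightarrow K^{T \times T}_*(A)
\xrightarrow{\lambda_*} K^{T \times T}_*(\hat{K}_q \ltimes A).
$$
Using the basis from Lemma \ref{steinberg}, we define natural transformations
\begin{align*}
\Psi_A&: K_*(G_q \ltimes_\red A)^n \rightarrow K^T_*(\hat{K}_q \ltimes A),
& (x_w) &\mapsto \sum_w e_w \, \chi_A(x_w), \\
\Phi_A&: K^{K_q}_*(A)^{n^2} \rightarrow K^{T \times T}_*(\hat{K}_q \ltimes A),
& (x_{vw}) &\mapsto \sum_{v,w} (e_v \otimes e_w) \, j_A(x_{vw}).
\end{align*}
The square \eqref{square} expresses the naturality of $\Psi$ with respect to $d$.

\begin{prop} \label{left}
The maps $\Psi_A$ and $\Phi_A$ are bijective for all $A \in \bra D \ket$, and in
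particular for $A = \Cell_q$.
\end{prop}

\begin{proof}
All four functors are homological and preserve countable direct sums, so by the
five lemma it suffices to treat $A = D$. The map
$(f \otimes 1)\hat{\Delta}(y) \mapsto fy$ identifies $\hat{K}_q \ltimes D$ with $\KH(H)$, on
which $T \times T$ acts by $\ad(l_s r_t)$. The targets of $\chi_D$ and $j_D$ are thus
$R(T)$ and $R(T) \otimes R(T)$.

By \eqref{corner}, the group $K_*(G_q \ltimes_\red D)$ is free on the classes of the
projections $m_{\mathbb{C}}(p_\mu)$ for $\mu \in \weights^+$. The inclusion of Lemma
\ref{inclusion} sends $m_{\mathbb{C}}(p_\mu)$ to $p_\mu \otimes p_0 \in \KH(H \otimes H)$. By
\eqref{peterweyl}, the range of this projection is $V(\mu)^*$ as a representation
of $T$. Hence $\chi_D$ is an isomorphism onto $R(K) \subset R(T)$.

Similarly, $K^{K_q}_*(D)$ is the direct sum of one copy of $R(K)$ for each block
$\KH(V(\mu))$. By \eqref{peterweyl}, this block acts on $H$ with multiplicity space
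$V(\mu)^*$, so $j_D$ is given on the corresponding copy by
$x \mapsto x \otimes [V(\mu)^*]$. Hence $j_D$ is an isomorphism onto
$R(K) \otimes R(K)$. Both claims now follow from Lemma \ref{steinberg}.
\end{proof}

\begin{prop} \label{bottom}
The morphism $d$ induces an isomorphism
$$
K^T_*(\hat{K}_q \ltimes \Cell_q) \cong K^T_*(C(K_q)).
$$
\end{prop}

\begin{proof}
We have $j_{\mathbb{C}}(x) = (x \otimes 1)[1]$ for $x \in R(K)$, so $\Phi_{\mathbb{C}}$ is
bijective by Lemma \ref{steinberg} and Proposition \ref{mcleod}. The maps
$\Phi_{\Cell_q}$ and $K^{K_q}_*(d)$ are bijective as well. By naturality of $\Phi$, the
cone $C$ of $\hat{K}_q \ltimes d$ therefore satisfies $K^{T \times T}_*(C) = 0$.

Suppose that $K^Z_*(C) = 0$ for a subtorus $Z \subset T \times T$, and let $Z'$ be the
kernel of a surjective character $Z \rightarrow \mathbb{T}$. Let $Z$ rotate the open
unit disc $\mathbb{D}$ through this character, and tensor $C$ with the extension
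$$
0 \rightarrow C_0(\mathbb{D}) \rightarrow C(\overline{\mathbb{D}})
\rightarrow C(Z/Z') \rightarrow 0.
$$
The functor $K^Z_*$ vanishes on the first two resulting algebras, by equivariant
Bott periodicity and by homotopy invariance. Hence
$K^{Z'}_*(C) \cong K^Z_*(C(Z/Z') \otimes C) = 0$. Finitely many such steps lead from
$T \times T$ to the diagonal, so $K^T_*(C) = 0$.
\end{proof}

\section{The categorical Baum-Connes assembly map} \label{secbc}

It remains to deal with the right arrow in \eqref{square}. We first record a fact
about the stabiliser $W_\mu \subset W$ of a dominant weight $\mu$.

\begin{lemma} \label{quotient}
The pullback map $K^*(T/W_\mu) \rightarrow K^*(T)$ is injective.
\end{lemma}

\begin{proof}
The group $W_\mu$ is generated by simple reflections $s_i$, $i \in I$. Since $K$ is
simply connected we can write $T = \mathfrak{t}/\roots^\vee$, where the lattice
$\roots^\vee$ has the simple coroots as a basis. Let $\roots_I^\vee$ and
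$\mathfrak{t}_I$ be the integral and the real span of the $\alpha_i^\vee$ with
$i \in I$. The projection from $T$ onto
$T' = \mathfrak{t}/(\mathfrak{t}_I + \roots^\vee)$ has a continuous section and factors
through $T/W_\mu$. So it is enough to show that $T/W_\mu \rightarrow T'$ induces an
isomorphism in $K$-theory.

We have $T/W_\mu = \mathfrak{t}/(\roots^\vee \rtimes W_\mu)$. The affine Weyl group
$\roots_I^\vee \rtimes W_\mu$ is a normal subgroup of $\roots^\vee \rtimes W_\mu$, and its
orbit space is $X \times \mathfrak{t}/\mathfrak{t}_I$, where $X \subset \mathfrak{t}_I$ is a
closed alcove. The action of the quotient group $\roots^\vee/\roots_I^\vee$ on this
space covers its free and proper action on $\mathfrak{t}/\mathfrak{t}_I$ by
translations. Hence $T/W_\mu \rightarrow T'$ is a locally trivial bundle with compact
convex fibre $X$, and the claim follows from the Mayer-Vietoris sequence.
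\end{proof}

\begin{prop} \label{right}
The map $\Psi_{\mathbb{C}}$ is injective.
\end{prop}

\begin{proof}
The restriction map $C(K_q) \rightarrow C(T)$ is equivariant for the trivial action
of $T$ on $C(T)$. It induces an $R(T)$-linear map
\begin{equation} \label{totorus}
K^T_*(C(K_q)) \rightarrow R(T) \otimes K^*(T) = K^*(\weights \times T).
\end{equation}
Evaluating the second leg of \eqref{regular} at $t \in T$ gives \eqref{principal},
and $T$ acts on $H_\mu$ by $e^\mu$. So the composition of $\chi_{\mathbb{C}}$ with
\eqref{totorus} is the map
$$
\pi_*: K_*(C^*_\red(G_q)) \rightarrow
K_*\Bigl( \bigoplus_{\mu \in \weights} C(T, \KH(H_\mu)) \Bigr) = K^*(\weights \times T).
$$
We claim that $\pi_*$ is injective, and that its image is fixed pointwise by the
diagonal action of $W$.

For $\mu \in \weights$ let $\mu^*$ be the dominant weight in the orbit of $-\mu$.
Extremal weights have multiplicity one, so by \eqref{peterweyl} the projection
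$p(\mu,t) = \pi_{\mu,t}(p_{\mu^*})$ has rank one. It does not depend on $t$. Since
$\mu^*$ depends only on the orbit of $\mu$, the section $p$ is $W$-invariant, and by
Theorem \ref{structure} it is a multiplier of $C^*_\red(G_q)$. The same theorem shows
that $h \mapsto hp$ identifies $C_0(\weights \times T)^W$ with the corner
$p \, C^*_\red(G_q) \, p$. Every irreducible representation of $C^*_\red(G_q)$ is
contained in, and hence equivalent to, some $\pi_{\mu,t}$, so this corner is full.
Thus $\pi_*$ is identified with the pullback along
$$
\weights \times T \rightarrow (\weights \times T)/W
= \bigsqcup_{\mu \in \weights^+} T/W_\mu,
$$
and the claim follows from Lemma \ref{quotient}.

Now assume $\Psi_{\mathbb{C}}((x_w)) = 0$ and put $y_w = \pi_*(x_w)$. Then
$\sum_w e_w y_w = 0$. As the $y_w$ are invariant, we get $\sum_w v(e_w) y_w = 0$ for
every $v \in W$. The matrix $(v(e_w))$ has nonzero determinant and
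$R(T) \otimes K^*(T)$ is a free $R(T)$-module. Hence all $y_w$ vanish, and so do all
$x_w$.
\end{proof}

We can now deduce the main theorem of \cite{Voigt}.

\begin{theorem}
Let $K$ be a simply connected compact semisimple Lie group, let $q \neq 1$ be a
positive real number, and let $G_q$ be the Drinfeld double of $K_q$. Then the
assembly map
$$
\mu_q: K_*(G_q \ltimes_\red \Cell_q) \rightarrow K_*(C^*_\red(G_q))
$$
is an isomorphism.
\end{theorem}

\begin{proof}
Choose $\Cell_q$ as in Proposition \ref{cellular}. By Propositions \ref{left} and
\ref{bottom} and the commutativity of \eqref{square}, the composition
$\Psi_{\mathbb{C}} \circ \mu_q^{\oplus n}$ is bijective. In particular $\Psi_{\mathbb{C}}$ is
surjective, and by Proposition \ref{right} it is bijective. It follows that
$\mu_q^{\oplus n}$ is bijective, and hence so is $\mu_q$.
\end{proof}

Theorem \ref{structure} was used only in Proposition \ref{right}. Without it, the
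bijectivity of $\Psi_{\mathbb{C}} \circ \mu_q^{\oplus n}$ still shows that $\mu_q$ is split
injective. The proof in \cite{Voigt} has the by-product that $\mu_q$ agrees with the
map defined by deformation in \cite{MV}. Our argument does not vary $q$ and does
not address this comparison.

\end{document}
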